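\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\G}{{\cal G}}
\newcommand{\lo}{\mathfrak{l}_o}
\newcommand{\li}{\mathfrak{l}_i}
\begin{document}
\thispagestyle{empty}
\begin{center}{\huge Chiral Decomposition For General\\[1ex] Sigma Models}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We show that the first-order action of any two-dimensional sigma model with a complete Riemannian target and a Wess-Zumino term, coupled to a background metric, is the sum of a left and a right chiral action. The change of variables does not depend on the metric and is in general nonlocal. For the principal chiral model it can be made local at every value of the coupling: the model splits into two constrained chiral Wess-Zumino-Witten (WZW) models on a loop group. We also prove an obstruction on the circle. There, a decomposition with monodromy in a compact Lie group, however nonlocal, exists for the principal chiral model only at the critical points. For a compact target without Wess-Zumino term it requires the target to be flat.
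\end{abstract}
\newpage

\noindent{\bf 1} The edge modes of a quantum Hall fluid and the two sectors of a closed string each propagate in a single direction. It is therefore useful to know when a non-chiral theory is just a pair of such sectors. Braga and Wotzasek \cite{BW} showed that the substitution $g=AB$ turns the first-order WZW action \cite{W}, in any background metric, into two of Sonnenschein's chiral actions \cite{S}, the non-abelian versions of the Floreanini-Jackiw action \cite{FJ}. For the principal chiral model (PCM) they found a cross term, which the Wess-Zumino term cancels only at the critical points.

The critical model is by now well understood, including its zero modes \cite{Ga} and covariant actions for its chiral sectors \cite{AC,Sen}. More general sigma models have doubled actions of Floreanini-Jackiw type \cite{T,KS}, but in these the left and right movers interact. Their separation has been studied at the level of solutions. Darboux integrable models have superposition formulas based on finite-dimensional groups \cite{AFV}. The PCM has Krichever's analogue of the d'Alembert formula \cite{Kr}, which rests on a factorization that is global for compact groups \cite{Br}. On the line, solutions of sigma models scatter into travelling waves \cite{KT,BJR}. We are not aware of a decoupled action for the non-critical PCM, or for a generic target.

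In this Letter we obtain such actions, off shell and in an arbitrary gravitational background. We first treat a general sigma model. We then show that for the PCM the local form $AB$ survives at every coupling if the chiral fields take values in a loop group. Finally we prove that, on the circle, a compact finite-dimensional group cannot take the place of the loop group. All results are classical.

\vspace{0.3cm}

\noindent{\bf 2} Let $X$ take values in a complete Riemannian manifold $(M,\gamma)$ of dimension $n$, with a closed three-form $H=d\beta$. If $H$ is not exact, integrals of $\beta$ stand for Wess-Zumino integrals of $H$, and the relations among them below are instances of Stokes' theorem for $H$. Dot and prime denote $\partial_\tau$ and $\partial_\sigma$. In a background metric $\eta$ the action is
\begin{equation}
S=\int d^2x\left[\tfrac12\sqrt{-\eta}\,\eta^{\mu\nu}\gamma(\partial_\mu X,\partial_\nu X)+\beta(X',\dot X)\right].
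\end{equation}
It follows by eliminating the tangent vector $P$ from
\begin{equation}\label{first}
S[X,P]=\int d^2x\left[\gamma(P,\dot X)+\beta(X',\dot X)-\tfrac14\G_+|X'+P|^2-\tfrac14\G_-|X'-P|^2\right],
\end{equation}
where, as in \cite{BW},
\begin{equation}
\G_\varepsilon=\frac{1}{\eta^{00}}\left(\frac{1}{\sqrt{-\eta}}-\varepsilon\,\eta^{01}\right),\qquad\varepsilon=\pm .
\end{equation}
We want to split (\ref{first}) into the chiral actions
\begin{equation}\label{chiral}
S_\varepsilon[\varphi]=\int d^2x\left[\varepsilon\,\gamma(\varphi',\dot\varphi)+\beta(\varphi',\dot\varphi)-\G_\varepsilon|\varphi'|^2\right].
\end{equation}
These are the actions of \cite{FJ} for a flat target and those of \cite{S} for a critical group manifold. We shall use the Levi-Civita connection $\nabla$ and the metric connections defined by $\gamma(\nabla^\pm_UV,\cdot)=\gamma(\nabla_UV,\cdot)\pm\frac12H(U,V,\cdot)$.

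Take $\sigma$ in an interval $[a,b]$, with no boundary conditions for the moment, and fix the time $\tau$. On the auxiliary triangle $T=\{a\le u\le v\le b\}$ we solve
\begin{equation}\label{aux}
\nabla^+_v\partial_uY=0,\qquad\mbox{or equivalently}\qquad\nabla^-_u\partial_vY=0,
\end{equation}
with the following data on the diagonal $u=v=\sigma$:
\begin{equation}\label{data}
Y=X,\qquad\partial_uY=\tfrac12(X'+P),\qquad\partial_vY=\tfrac12(X'-P).
\end{equation}
The chiral variables are the values of $Y$ on the other two sides,
\begin{equation}\label{AB}
A(\sigma)=Y(\sigma,b),\qquad B(\sigma)=Y(a,\sigma).
\end{equation}
They meet at the corner $q=A(a)=B(b)$, and their other ends are $A(b)=X(b)$ and $B(a)=X(a)$. Equation (\ref{aux}) is the field equation in flat null coordinates, but here it only defines a change of variables at fixed $\tau$. The history $(X,P)(\tau)$ is arbitrary, and $\eta$ plays no role.

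This change of variables is globally defined and invertible, by an argument that goes back to Gu \cite{Gu}. Because $\nabla^\pm$ are metric, $|\partial_uY|$ is independent of $v$ and $|\partial_vY|$ is independent of $u$. The data therefore bound the first derivatives of $Y$, and by completeness they confine $Y$ to a compact set. In a chart, (\ref{aux}) expresses $\partial_u\partial_vY$ as a bilinear form in $\partial_uY$ and $\partial_vY$. Picard iteration solves it uniquely on any cell smaller than a size fixed by these bounds, and finitely many cells cover $T$. Differentiating the integral equation gives smoothness, also with respect to parameters. The argument applies both to the Cauchy data (\ref{data}) and to the characteristic data (\ref{AB}). Hence every pair of smooth paths with $A(a)=B(b)$ comes from exactly one $(X,P)$.

The same conservation of lengths gives, at each $\sigma$,
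\begin{equation}\label{ham}
|A'|^2=\tfrac14|X'+P|^2,\qquad|B'|^2=\tfrac14|X'-P|^2 .
\end{equation}
So the terms containing the metric separate. For the kinetic terms we transfer the symplectic potential to the null sides, as is familiar from radiative phase spaces \cite{AS}. Consider on $T$ the one-form
\begin{equation}
j=(\gamma+\beta)(\partial_uY,\dot Y)\,du+(-\gamma+\beta)(\partial_vY,\dot Y)\,dv .
\end{equation}
The coefficient of $du\wedge dv$ in $dj$ is
\begin{equation}
-2\gamma(\nabla_v\partial_uY,\dot Y)+H(\partial_uY,\partial_vY,\dot Y)-\partial_\tau\left[(\gamma+\beta)(\partial_uY,\partial_vY)\right].
\end{equation}
The first two terms cancel by (\ref{aux}). Stokes' theorem on $T$ then gives
\begin{multline}\label{kin}
\int_a^b\!d\sigma\left[\gamma(P,\dot X)+\beta(X',\dot X)\right]\\
=\int_a^b\!d\sigma\left[(\gamma+\beta)(A',\dot A)+(-\gamma+\beta)(B',\dot B)\right]-\dot W,
\end{multline}
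where $W=\int_Tdu\,dv\,(\gamma+\beta)(\partial_uY,\partial_vY)$. No term is left at $\sigma=a$ or $\sigma=b$. Equations (\ref{ham}) and (\ref{kin}) prove our first result.

\medskip
\noindent{\bf Theorem 1.} {\em For every complete $(M,\gamma)$ and every closed $H$, the map (\ref{aux})--(\ref{AB}) is a bijection from smooth data $(X,P)$ on $[a,b]$ onto the pairs of smooth paths with $A(a)=B(b)$. For every background metric and every history,}
\begin{equation}\label{split}
S[X,P]=S_+[A]+S_-[B]-W\Big|_{\tau_0}^{\tau_1}.
\end{equation}

On the line, let $X'$ and $P$ have compact support. Once $[a,b]$ contains the support, enlarging it only extends $A$ and $B$ by constants, so the theorem holds on the whole line. Varying (\ref{chiral}) in the interior gives
\begin{equation}\label{eom}
\nabla^{-\varepsilon}_\sigma V_\varepsilon=0,\qquad V_\varepsilon=\dot\varphi-\varepsilon\G_\varepsilon\varphi' .
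\end{equation}
Varying the free ends $A(+\infty)$ and $B(-\infty)$ gives $(\varepsilon\gamma+\beta)(\cdot,V_\varepsilon)=0$ there. Since $\varepsilon\gamma+\beta$ is non-degenerate, $V_\varepsilon$ vanishes at that end, and by (\ref{eom}) it vanishes everywhere:
\begin{equation}
\dot A=\G_+A',\qquad\dot B=-\G_-B' .
\end{equation}
In particular $q$ is conserved. For fixed $q$ the phase space is a direct product, and {\em the sigma model is a pair of independent chiral bosons coupled to gravity}.

On the circle we take $[a,b]=[0,2\pi]$. Periodicity of $X$ becomes $A(2\pi)=B(0)$, and smoothness at the cut adds matching conditions there. Equation (\ref{split}) still holds, but now $V_\varepsilon$ need not vanish, and the two sectors interact through their two junctions.

For the WZW model the solution of (\ref{aux}) is $Y=A(u)q^{-1}B(v)$. Thus $X=Aq^{-1}B$, which is the substitution of \cite{BW}. Such a pointwise formula is exceptional. Indeed, $X'(a)-B'(a)$ is the $\nabla^+$ parallel transport of $A'(a)$ along $B$. If $X(\sigma)$ were a function of $A(\sigma)$ and $B(\sigma)$ for fixed $q$, this transport would depend only on the ends of $B$, and $\nabla^+$ would be flat. We now show that locality can be recovered for the PCM by enlarging the chiral fields.

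\vspace{0.3cm}

\noindent{\bf 3} Let $M=G$ be compact, connected and semisimple, with Lie algebra $\mathfrak g$ and a positive invariant form $(\,,)$. We take
\begin{equation}
\gamma=(\,,),\qquad H=\rho\,\chi,\qquad\chi(\xi_1,\xi_2,\xi_3)=([\xi_1,\xi_2],\xi_3).
\end{equation}
The pure PCM is $\rho=0$, and the critical points are $\rho=\pm1$. Since $g\to g^{-1}$ reverses the sign of $\rho$, we may assume $\rho\ge0$. Put
\begin{equation}
z_\pm=\frac{\rho\pm1}{2},\qquad\omega=\frac{(z-z_+)(z-z_-)}{z^2}\,dz .
\end{equation}
This is the one-form associated with the model in four-dimensional Chern-Simons theory \cite{CY,DLMV}. Choose a circle $\Gamma$ with real center that encloses $0$ and $z_-$ and leaves $z_+$ outside.

Let ${\cal L}$ be the group of loops $F:\Gamma\to G_{\mathbb C}$ of Sobolev class $H^1$ with $F(\bar z)=\overline{F(z)}$, where the conjugation of $G_{\mathbb C}$ fixes $G$. Its Lie algebra $\mathfrak l$ has the real, invariant, non-degenerate form
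\begin{equation}\label{form}
\la\xi_1,\xi_2\ra=-\frac{1}{2\pi i}\oint_\Gamma(\xi_1,\xi_2)\,\omega .
\end{equation}
We write $\hat\chi=\la[\,\cdot,\cdot],\cdot\ra$ for the corresponding three-form. The actions (\ref{chiral}) built from $\la\,,\ra$ and $\hat\chi$ will be called $\hat S_\varepsilon$. They are the {\em critical} chiral WZW actions of the group ${\cal L}$, whatever the value of $\rho$.

Let ${\cal L}_o$ consist of the loops that extend holomorphically outside $\Gamma$ and equal $1$ at $\infty$. Let ${\cal L}_i$ consist of those that extend inside and equal $1$ at $0$. Brander proved that the Birkhoff factorization is global for this real form (\cite{Br}, Theorem 1). That is, multiplication
\begin{equation}\label{birk}
{\cal L}_o\times G\times{\cal L}_i\to{\cal L},\qquad F=F_o\,g\,F_i,
\end{equation}
is a diffeomorphism. By Cauchy's theorem the Lie algebras $\lo$ and $\li$ are isotropic for (\ref{form}). Following the null gauging of WZW models \cite{KTs}, we constrain each chiral field separately:
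\begin{equation}\label{constr}
A'A^{-1}\in\lo^\perp,\qquad B^{-1}B'\in\li^\perp .
\end{equation}

To describe these spaces, set
\begin{equation}
f_+=\frac{z_+}{z_+-z},\qquad f_-=\frac{z}{z-z_-},\qquad h=f_++f_--1=\frac{z}{(z_+-z)(z-z_-)} .
\end{equation}
Note that $(f_+-1)\mathfrak g\subset\li$ and $(f_--1)\mathfrak g\subset\lo$. A Laurent expansion shows that $\xi\in\lo^\perp$ exactly when $\xi\,\omega/dz$ extends holomorphically outside $\Gamma$ and vanishes at $\infty$. Likewise $\xi\in\li^\perp$ exactly when $z\xi\,\omega/dz$ extends inside. Hence
\begin{equation}\label{perp}
\begin{gathered}
\lo^\perp=\lo\oplus f_+\mathfrak g=\lo\oplus h\mathfrak g,\qquad\li^\perp=\li\oplus f_-\mathfrak g=\li\oplus h\mathfrak g,\\
\mathfrak l=\lo\oplus h\mathfrak g\oplus\li .
\end{gathered}
\end{equation}
The only pole of $h^2\omega$ and $h^3\omega$ inside $\Gamma$ is $z_-$. The residues there give
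\begin{equation}\label{res}
\la h\xi_1,h\xi_2\ra=(\xi_1,\xi_2),\qquad\la[h\xi_1,h\xi_2],h\xi_3\ra=\rho\,([\xi_1,\xi_2],\xi_3)
\end{equation}
for $\xi_1,\xi_2,\xi_3\in\mathfrak g$. This is how the non-critical coupling comes out of a critical model.

We next compare the two Wess-Zumino terms. Using (\ref{birk}) and (\ref{perp}), decompose the one-form
\begin{align}
\theta=\Ad_{F_o}^{-1}(dF\,F^{-1})&=F_o^{-1}dF_o+dg\,g^{-1}+\Ad_g(dF_i\,F_i^{-1})\nonumber\\
&=\theta_o+h\,dg\,g^{-1}+\theta_i,\label{theta}
\end{align}
with $\theta_o$ valued in $\lo$ and $\theta_i$ in $\li$. We claim that the two-form $\kappa=\la\theta_o\wedge\theta_i\ra$ satisfies
\begin{equation}\label{wz}
\hat\chi(F)+d\kappa=\rho\,\chi(g).
\end{equation}
The form $\theta$, and with it $\kappa$, is invariant under left multiplication by ${\cal L}_o$ and right multiplication by ${\cal L}_i$. For the generator $c\in\lo$ of the first action, isotropy and the Maurer-Cartan equation give
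\[
\iota_c\kappa=\la c,dF\,F^{-1}\ra,\qquad\iota_c\hat\chi=d\la c,dF\,F^{-1}\ra .
\]
For the generator $c\in\li$ of the second action they give
\[
\iota_c\kappa=-\la c,F^{-1}dF\ra,\qquad\iota_c\hat\chi=-d\la c,F^{-1}dF\ra .
\]
In both cases $\iota_cd\kappa=-d\iota_c\kappa$, so $\iota_c(\hat\chi+d\kappa)=0$. The closed form $\hat\chi+d\kappa$ is therefore pulled back from $G$. We evaluate it on three vectors with $\theta_o=\theta_i=0$. On these $d\kappa$ vanishes, and (\ref{res}) gives (\ref{wz}).

Now let $A$ and $B$ obey (\ref{constr}), and put $F=AB$. The elements $Z_A=\Ad_{F_o}^{-1}(A'A^{-1})$ and $Z_B=\Ad_{gF_i}(B^{-1}B')$ lie in $\lo^\perp$ and $\li^\perp$, and their sum is $\theta(\partial_\sigma)$. By (\ref{perp}),
\begin{equation}\label{Z}
Z_A=\theta_o(\partial_\sigma)+hJ_+,\qquad Z_B=\theta_i(\partial_\sigma)+hJ_-,\qquad J_++J_-=g'g^{-1},
\end{equation}
with $J_\pm\in\mathfrak g$. Our field redefinition is
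\begin{equation}\label{redef}
AB=F_o\,g\,F_i,\qquad P=(J_+-J_-)\,g .
\end{equation}
As in \cite{BW}, $g$ depends on $A$ and $B$ at the same point, and $P$ is linear in $A'$ and $B'$. From (\ref{Z}) and (\ref{res}),
\begin{equation}\label{ham2}
\la A^{-1}A',A^{-1}A'\ra=\tfrac14|g'+P|^2,\qquad\la B^{-1}B',B^{-1}B'\ra=\tfrac14|g'-P|^2 .
\end{equation}
For the kinetic term we compute $\la Z_A-Z_B,\theta(\partial_\tau)\ra$ in two ways. By (\ref{theta}) and (\ref{Z}) it equals $\gamma(P,\dot g)+\kappa(\partial_\sigma,\partial_\tau)$. By invariance of the form it equals $\la A^{-1}A'-B'B^{-1},A^{-1}\dot A+\dot BB^{-1}\ra$. With $\varpi=\la A^{-1}dA\wedge dB\,B^{-1}\ra$ we obtain
\begin{equation}\label{kin2}
\gamma(P,\dot g)=\la A^{-1}A',A^{-1}\dot A\ra-\la B^{-1}B',B^{-1}\dot B\ra+(\varpi-\kappa)(\partial_\sigma,\partial_\tau).
\end{equation}
On the other hand, the Polyakov-Wiegmann identity \cite{PW} reads $\hat\chi(AB)=\hat\chi(A)+\hat\chi(B)-d\varpi$. Together with (\ref{wz}) it gives
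\begin{equation}
\rho\,\chi(g)=\hat\chi(A)+\hat\chi(B)-d(\varpi-\kappa).
\end{equation}
So the Wess-Zumino term cancels the cross term of (\ref{kin2}), and it does so for every $\rho$.

It remains to see that every configuration is reached. Given $(g,P)$, put $J_\pm=\frac12(g'\pm P)g^{-1}$ and solve
\begin{equation}\label{lax}
A'A^{-1}=\frac{z_+J_+}{z_+-z}+\frac{z_-J_-}{z_--z},\qquad B=A^{-1}g .
\end{equation}
This is the spatial part of the usual Lax pair \cite{ZM}. Here $F=g$, and
\[
Z_A=f_+J_++(1-f_-)J_-,\qquad Z_B=(1-f_+)J_++f_-J_- ,
\]
so (\ref{constr}) and (\ref{redef}) hold. The transformations
\begin{equation}\label{gauge}
A\to c_o(\tau,\sigma)\,A\,k(\tau),\qquad B\to k(\tau)^{-1}B\,c_i(\tau,\sigma),
\end{equation}
with $c_o\in{\cal L}_o$, $c_i\in{\cal L}_i$ and $k\in{\cal L}$, preserve the constraints and $(g,P)$. There is no other freedom. Indeed, $c_o$ and $c_i$ can be used to set $F=g$, and then (\ref{Z}) determines $A'A^{-1}$. We have proved the following.

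\medskip
\noindent{\bf Theorem 2.} {\em For every $\rho\ge0$, the local redefinition (\ref{redef}) maps the constrained fields (\ref{constr}) onto all configurations $(g,P)$, and its fibers are the orbits of (\ref{gauge}). In every background metric, up to a total derivative in the Lagrangian,}
\begin{equation}
S[g,P]=\hat S_+[A]+\hat S_-[B].
\end{equation}

The loop group brings in no extra local degrees of freedom. By (\ref{birk}) we can use $c_o$ to make $A$ holomorphic inside $\Gamma$, and $c_i$ to make $B$ holomorphic outside. The constraints then say that $A'A^{-1}\in f_+\mathfrak g$ and $B^{-1}B'\in f_-\mathfrak g$, so each sector has $\dim G$ currents.

At $\rho=1$ we have $f_-=1$, and $B$ can be taken independent of $z$. Also $\omega=(z-1)dz/z$, so on loops holomorphic inside $\Gamma$ the form (\ref{form}) is evaluation at $z=0$. Then $g=A|_{z=0}B$, and Theorem 2 reduces to the result of \cite{BW}.

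\vspace{0.3cm}

\noindent{\bf 4} On the circle the fields (\ref{lax}) obey $A(\sigma+2\pi)=A(\sigma)m$ and $B(\sigma+2\pi)=m^{-1}B(\sigma)$. The monodromy $m$ lies in ${\cal L}$, so the sectors share infinitely many zero modes. In the WZW model it lies in $G$. We now ask whether some other change of variables, possibly nonlocal, could bring the monodromy back into a compact Lie group.

Take $\eta$ flat and $M$ compact. Embed $M$ in a Euclidean space, and give the states $w=(X,P)$ the energy norm, $X\in H^1$ and $P\in L^2$. Let $U_N$ be the evolution by the time $2\pi N$. The WZW solution $g=A(\sigma+\tau)B(\sigma-\tau)$ gives $g(2\pi N,\sigma)=A(\sigma)m^{2N}B(\sigma)$. More generally, rigidly moving chiral fields return to themselves after this time, up to the action of $m^N$.

We keep only this property. We say that the model has a {\em decomposition with compact monodromy} if, near each smooth state,
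\begin{equation}\label{hyp}
U_N(w)=\Psi\big(m(w)^N,w\big),\qquad N=0,1,2,\dots
\end{equation}
Here $m$ is a $C^1$ map into a compact Lie group $K$. The map $\Psi$ is $C^1$ on the product of $K$ with the neighborhood, and its values are finite-energy fields on $[0,2\pi]$. No locality is assumed.

Let $w_0$ be a solution independent of $\sigma$, that is, a geodesic. Its perturbations separate into Fourier modes. Take a bounded sequence $\delta_k$ of complex perturbations proportional to $e^{ik\sigma}$. Let $y_k(N)$ be the coefficient of $e^{ik\sigma}$ in $(\delta X',\delta P)$ at the time $2\pi N$. We claim that (\ref{hyp}) has the following consequence:
\begin{center}
$(*)$\quad{\em if $y_k(N)$ converges as $k\to\infty$ for each $N$, it converges uniformly in $N$.}
\end{center}
Indeed, $\delta_k$ tends weakly to zero, so $dm(\delta_k)\to0$. Finitely many modes suffice to span the range of $dm$. In their span we can thus find $e_k\to0$ with $dm(\delta_k+e_k)=0$. Differentiating (\ref{hyp}), with $m_0=m(w_0)$, gives
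\begin{equation}
dU_N(\delta_k+e_k)=\partial_w\Psi(m_0^N,w_0)\,(\delta_k+e_k).
\end{equation}
For large $k$, the $k$-th Fourier coefficient of the left side is $y_k(N)$. The operator $\partial_w\Psi(\cdot,w_0)$ is norm continuous on $K$. Hence $y_k(N)$ is the value at $m_0^N$ of a function $\Phi_k$, and the $\Phi_k$ form an equicontinuous family on $K$. Such a family, if it converges at all the points $m_0^N$, converges uniformly on their compact closure. This proves $(*)$.

We apply $(*)$ first to the PCM, with $G$ embedded as a group of unitary matrices. In terms of $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $j_\pm=\partial_\pm g\,g^{-1}$, the field equation is
\begin{equation}
\partial_-j_+=\tfrac12(1-\rho)[j_-,j_+].
\end{equation}
Take $g=e^{\tau\xi}$ and a root vector $E$ with $[\xi,E]=i\mu E$, $\mu\neq0$. The perturbation $\delta g\,g^{-1}=E\,e^{i(\nu\tau+k\sigma)}/ik$ has $\delta j_\pm=i(\nu\pm k-\mu)\,\delta g\,g^{-1}$. The linearized equation is then $(\nu-k)(\nu+k-\mu)=(1-\rho)\mu k$, with the root
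\begin{equation}
\nu_k=\frac{\mu}{2}+\sqrt{k^2-\rho\mu k+\frac{\mu^2}{4}} .
\end{equation}
The difference $x_k=\nu_k-k-\frac12(1-\rho)\mu$ tends to zero, so $y_k(N)$ converges for each $N$. By $(*)$, $e^{2\pi iNx_k}\to1$ uniformly in $N$. This is possible only if $x_k=0$ for all large $k$, which means $\rho^2=1$.

Next let $M$ be any compact manifold, with $H=0$. Along a unit-speed geodesic $c(\tau)$, in a parallel orthonormal frame, the $k$-th mode obeys
\begin{equation}\label{jac}
\ddot{\cal V}+(k^2+R)\,{\cal V}=0 .
\end{equation}
Here $R(\tau)$ is the symmetric matrix of the curvature operator $\mathrm{Riem}(\cdot,\dot c)\dot c$. It is bounded, together with all its derivatives. Take the $n\times n$ solution with ${\cal V}(0)=1$ and $\dot{\cal V}(0)=ik$.

Over any fixed time, the evolution of $({\cal V},\dot{\cal V}/ik)$ is the free one up to $O(1/k)$. So ${\cal V}(2\pi N)$ and $\dot{\cal V}(2\pi N)/ik$ tend to $1$ for each $N$. By $(*)$, applied to the columns of ${\cal V}/ik$, they do so uniformly in $N$. It follows that, for large $k$, both $e^{-ik\tau}{\cal V}$ and $e^{-ik\tau}\dot{\cal V}/ik$ stay within $1/10$ of the identity for all $\tau\ge0$.

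Consequently $\log\det(e^{-ik\tau}{\cal V})$ is bounded. Writing $\langle\cdot\rangle$ for the average over $\tau\geq0$, the matrix $Z=\dot{\cal V}{\cal V}^{-1}$ satisfies
\begin{equation}\label{ric}
\dot Z+Z^2+k^2+R=0,\qquad\langle\tr Z\rangle=ink .
\end{equation}
We compare it with the high-frequency expansion used in the theory of the rotation number \cite{JM},
\begin{equation}
Z_0=-ik-\frac{iR}{2k}-\frac{\dot R}{4k^2}+\frac{i(R^2+\ddot R)}{8k^3}.
\end{equation}
Substitution shows that $Z_0$ solves the Riccati equation in (\ref{ric}) up to $O(k^{-3})$, uniformly in $\tau$. The matrix $(Z-Z_0)/2ik$ stays within $1/2$ of the identity, so $\log\det(Z-Z_0)$ is bounded. Using $Z^2-Z_0^2=Z(Z-Z_0)+(Z-Z_0)Z_0$, we find
\begin{equation}\label{logdet}
\frac{d}{d\tau}\log\det(Z-Z_0)=-\tr(Z+Z_0)+O(k^{-4}).
\end{equation}
By the ergodic theorem, $\langle\tr R\rangle$ and $\langle\tr R^2\rangle$ exist for almost every geodesic. Averaging (\ref{logdet}) along such a geodesic gives
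\begin{equation}
\frac{\langle\tr R\rangle}{2k}-\frac{\langle\tr R^2\rangle}{8k^3}=O(k^{-4}),
\end{equation}
so both averages vanish. By the ergodic theorem again, the integral of $\tr R^2$ over the unit tangent bundle is zero. Since $R$ is symmetric, $R=0$ everywhere, and all sectional curvatures vanish. This gives our last result.

\medskip
\noindent{\bf Theorem 3.} {\em On the circle, the PCM with Wess-Zumino term has a decomposition with compact monodromy if and only if $\rho=\pm1$. A sigma model with compact target and $H=0$ can have one only if the target is flat.}

\medskip
\noindent The ``if'' part is the decomposition of \cite{BW}, with $K=G$. The second statement also excludes non-flat compact Ricci-flat targets, so the vanishing of the one-loop beta function is not enough for a decomposition of this kind.

\vspace{0.3cm}

\noindent{\bf 5} In conclusion, the splitting of the action into two chiral sectors coupled to gravity does not depend on criticality. It holds for every sigma model with a complete Riemannian target, and on the line the two sectors share only one conserved point. For the PCM it is local at any coupling, once $G$ is replaced by a loop group. What singles out the critical points is that the same local form needs only the finite-dimensional group $G$.

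We have not treated non-compact monodromy groups in Theorem 3, nor the quantum theory. The non-critical PCM is not conformal at the quantum level, whereas the classical actions (\ref{chiral}) depend only on the conformal class of $\eta$. It would be interesting to see whether the running of the coupling can be recovered from the regularized Jacobian of (\ref{redef}).

\end{document}
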